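\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence phase transition for
scale invariant Poisson random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broman found the intensity at which a scale invariant Poisson process of
sets, not necessarily open, starts to cover $\BR^d$. He also proved that
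space is covered at that intensity if the boundaries of the sets are small
enough. We give short, self-contained proofs of both theorems under the
original hypotheses. The main step is to thicken each set by a fixed fraction
of its own size. No branching process or correlation inequality is needed.
Two examples show that the hypotheses on the boundaries cannot be omitted.
\end{abstract}

\section{Introduction}

The study of random coverings goes back to Dvoretzky (\cite{Dvoretzky}), who
asked when randomly placed arcs cover a circle. Shepp (\cite{Shepp}) solved
the corresponding problem for a Poisson process of intervals on the line. In
higher dimensions, the uncovered set has been studied by El H\'elou
(\cite{ElHelou}), Z\"ahle (\cite{Zahle}), Nacu and Werner (\cite{NW}) and
Shmerkin and Suomala (\cite{SS}), among others. For scale invariant Poisson
balls, the covering threshold follows from the work of Bierm\'e and Estrade
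(\cite{BE}), and the critical case was settled by Broman, Jonasson and
Tykesson (\cite{BJT}). A recent preprint of Zhou (\cite{Zhou}) gives an exact
criterion for balls with arbitrary decreasing radii on a torus. For scale
invariant models built from general sets, the threshold and the critical case
were treated by Broman (\cite{Broman}), and we know of no other proof in that
generality.

Our aim is to give a simpler proof of the two main theorems of \cite{Broman}.
We begin by recalling the model.

Let $\FG$ consist of the sets $G\subset\BR^d$ with $0<\diam(G)<1$. Let $\mu$
be a translation invariant measure on $\FG$ which is also semi scale
invariant. This means that dilating all members of a family of finite measure
by a common factor preserves the measure of the family, as long as it stays
in $\FG$. We write $\CL$ for Lebesgue measure, $\partial G$ for the boundary
of $G$ and $o$ for the origin. The hypotheses of \cite{Broman} are the
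following.

\begin{assumption}\label{ass:1}
$\mu(G: G\cap A\neq\emptyset,\ \diam(G)\geq\delta)<\infty$ for all bounded
$A\subset\BR^d$ and all $\delta>0$.
\end{assumption}

\begin{assumption}\label{ass:2}
$\CL(\partial G)=0$ for $\mu$-almost every $G$.
\end{assumption}

\begin{assumption}\label{ass:3}
$\mu(G:\CL(G)>0)>0$.
\end{assumption}

For $\lambda>0$, let $\Phi_\lambda$ be a Poisson process on $\FG$ with
intensity $\lambda\mu$. The random fractal and its critical point are
\[
\CC(\lambda):=\BR^d\setminus\bigcup_{G\in\Phi_\lambda}G,
\qquad
\lambda_e:=\inf\{\lambda>0:\BP(\CC(\lambda)=\emptyset)=1\}.
\]
Put $\CA_1:=\{G\in\FG: o\in G,\ 1/2\leq\diam(G)<1\}$.

\begin{theorem}[\cite{Broman}, Theorem 1.1]\label{thm:value}
Under Assumptions \ref{ass:1}--\ref{ass:3},
\[
\lambda_e=\frac{d\log 2}{\mu(\CA_1)}.
\]
\end{theorem}

For the second theorem, let $[\partial G]^r:=\{x\in G:\dist(x,\partial G)<r\}$,
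and let $\mu_p$ be the restriction of $\mu$ to sets of positive volume.

\begin{theorem}[\cite{Broman}, Theorem 1.2]\label{thm:crit}
If Assumptions \ref{ass:1}--\ref{ass:3} hold and
\begin{equation}\label{eqn:cond}
\int_{\CA_1}\int_0^1\frac1r\,\frac{\CL([\partial G]^r)}{\CL(G)}\,dr\,d\mu_p(G)
<\infty,
\end{equation}
then $\CC(\lambda_e)$ is almost surely empty.
\end{theorem}

\noindent
{\bf Remarks:} The hardest part of \cite{Broman} is the lower bound on
$\lambda_e$. When the sets are not open, the natural approximations of
$\CC(\lambda)$ need not be closed, and so they could all be non-empty while
$\CC(\lambda)$ is empty. For this reason the second moment method is set aside
there. Instead, the mean number of untouched boxes is estimated by averaging
over scales, with separate treatment of null sets, and a supercritical
branching process of separated boxes is constructed.

We remove the obstacle at the start, by replacing each set with an open
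neighbourhood. Neighbourhoods also occur in \cite{Broman}, but their width is
tied to the size of the boxes being counted. Ours have width proportional to
the size of the set itself. Thus the thickened process is the same at every
resolution, it leaves a nested sequence of compact sets uncovered, and all
scales contribute exactly the same mass. The second moment method then applies
directly. The same proportional margin, taken inwards, reduces the upper bound
to a union bound.

The other ingredients are known. The second moment method for the uncovered
volume goes back to Billard (see \cite{Kahane}, Chapter 11), and two-point
estimates like ours appear for boxes in \cite{BJT} and for balls in \cite{OSW}.
Counting cells that no single set contains is also standard. For Theorem
\ref{thm:crit} we keep the plan of \cite{BJT} and \cite{Broman}, which is to
show that a population of boxes with bounded mean dies out. However, we need
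neither their minimal covers nor the FKG inequality.

\medskip

Section \ref{sec:prelim} contains notation and one lemma. Theorems
\ref{thm:value} and \ref{thm:crit} are proved in Sections \ref{sec:value} and
\ref{sec:crit}. Section \ref{sec:examples}, on which the proofs do not depend,
shows that Assumption \ref{ass:2} and condition \eqref{eqn:cond} cannot be
omitted.

\section{Models and preliminary results}\label{sec:prelim}

As in \cite{Broman}, the $\sigma$-algebra on $\FG$ is taken to be rich enough
for the geometric quantities below to be measurable, jointly in $(x,G)$ where
a point $x$ is involved. Assumption \ref{ass:1} makes $\mu$ $\sigma$-finite,
so Tonelli's theorem applies. We use three facts about Poisson processes. A
family $\CU$ contains no member of $\Phi_\lambda$ with probability
$e^{-\lambda\mu(\CU)}$, restrictions to disjoint families are independent, and
intensities add under independent superposition.

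Let $Q:=[0,1]^d$, and let $D(x,r)$ be the open ball with centre $x$ and radius
$r$. We say that $G$ has \emph{generation} $l\in\{0,1,\ldots\}$ if
$2^{-l-1}\leq\diam(G)<2^{-l}$. Let $\nu$ be the restriction of $\mu$ to
generation $0$, and define
\[
a:=\nu(o\in G)=\mu(\CA_1),\qquad
a^-(r):=\nu(D(o,r)\subset G),\qquad
a^+(r):=\nu(D(o,r)\cap G\neq\emptyset).
\]
Then $a^-$ is non-increasing, and $a^-(r)\leq a\leq a^+(r)<\infty$ by
Assumption \ref{ass:1}. By translation and scale invariance, for all $x$, $r$
and $l$,
\begin{align}
\mu(G\text{ of generation }l:\ D(x,r2^{-l})\subset G)&=a^-(r),
\label{eqn:inner}\\
\mu(G\text{ of generation }l:\ D(x,r2^{-l})\cap G\neq\emptyset)&=a^+(r).
\label{eqn:outer}
\end{align}

\begin{lemma}\label{lemma:limit}
Under Assumptions \ref{ass:1}--\ref{ass:3}, we have $a>0$, and both $a^-(r)$
and $a^+(r)$ tend to $a$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
The difference $a^+(r)-a^-(r)$ is the $\nu$-measure of the sets $G$ such that
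$D(o,r)$ meets both $G$ and its complement. As $r\downarrow0$, it decreases to
\begin{equation}\label{eqn:boundary}
\nu(o\in\partial G)=\int_Q\nu(x\in\partial G)\,dx
=\int\CL(Q\cap\partial G)\,d\nu(G)=0.
\end{equation}
If $a=0$, then summing over the generations gives $\mu(x\in G)=0$ for every
$x$. Integrating in $x$ gives $\int\CL(G)\,d\mu(G)=0$, contrary to Assumption
\ref{ass:3}.
\end{proof}

\section{Proof of Theorem \ref{thm:value}}\label{sec:value}

We prove the two inequalities in turn, under Assumptions
\ref{ass:1}--\ref{ass:3}.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
If $\lambda a<d\log2$, then $\BP(\CC(\lambda)\cap Q\neq\emptyset)>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:limit}, we can fix $\epsilon\in(0,1/2)$ such that
$s:=\lambda a^+(\epsilon)/\log2<d$. For $G$ of generation $l$, put
\[
G^*:=\{x:\dist(x,G)<\epsilon2^{-l}\}.
\]
This set is open, contains $G$, and has diameter less than $2^{1-l}$. Let
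$K_n$ be what is left of $Q$ after removing $G^*$ for every $G\in\Phi_\lambda$
of generation less than $n$. The sets $K_n$ are compact and decreasing, and
$\bigcap_nK_n\subset\CC(\lambda)\cap Q$.

By \eqref{eqn:outer}, the sets $G$ with $x\in G^*$ have measure
$a^+(\epsilon)$ in each generation. Hence $\BP(x\in K_n)=2^{-sn}$, and
inclusion--exclusion for $\mu$ gives
\[
\BP(x,y\in K_n)\leq2^{-2sn}e^{\lambda\mu(x,y\in G^*)}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:second}
\BP(\CL(K_n)>0)\geq\frac{\BE[\CL(K_n)]^2}{\BE[\CL(K_n)^2]}\geq\frac1W,
\quad\text{where}\quad
W:=\int_Q\int_Qe^{\lambda\mu(x,y\in G^*)}\,dx\,dy.
\end{equation}
If $G^*$ contains two distinct points $x,y\in Q$, then the generation $l$ of
$G$ satisfies $2^{1-l}>|x-y|$. There are at most $\log_2(4\sqrt d/|x-y|)$ such
$l$, and each contributes at most $a^+(\epsilon)$ to $\mu(x,y\in G^*)$. Since
$s<d$,
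\[
W\leq\int_Q\int_Q\bigg(\frac{4\sqrt d}{|x-y|}\bigg)^s dx\,dy<\infty.
\]
The events in \eqref{eqn:second} decrease with $n$. So with probability at
least $1/W$ every $K_n$ is non-empty, and then $\bigcap_nK_n\neq\emptyset$ by
compactness.
\end{proof}

\noindent
{\bf Remark:} No member of $\FG$ meets two translates of $Q$ that are at
distance at least $1$ from each other. By independence, it follows that
$\CC(\lambda)\neq\emptyset$ almost surely.

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
If $\lambda a>d\log2$, then $\CC(\lambda)=\emptyset$ almost surely.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:limit}, we can fix $\epsilon>0$ such that
$\lambda a^-(\epsilon)>d\log2$. Cover $Q$ by at most $C2^{dn}$ open balls of
radius $\epsilon2^{-n}$, where $C=C(d,\epsilon)$. By \eqref{eqn:inner}, in each
generation $l<n$ the sets containing a given one of these balls have measure
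$a^-(\epsilon2^{l-n})\geq a^-(\epsilon)$. A ball that meets $\CC(\lambda)$ is
contained in no member of $\Phi_\lambda$, so
\[
\BP(\CC(\lambda)\cap Q\neq\emptyset)\leq C2^{dn}e^{-\lambda na^-(\epsilon)}
\longrightarrow0\qquad\text{as }n\to\infty.
\]
Countably many translates of $Q$ cover $\BR^d$, and the claim follows.
\end{proof}

Since $a=\mu(\CA_1)$, Theorems \ref{thm:lower} and \ref{thm:upper} together
prove Theorem \ref{thm:value}.

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We first express \eqref{eqn:cond} in terms of $a^-$, by a change of origin
that is also used in \cite{Broman}.

\begin{lemma}\label{lemma:cond}
Under Assumptions \ref{ass:1}--\ref{ass:3}, the integral in \eqref{eqn:cond}
equals
\[
J:=\int_0^1\frac{a-a^-(r)}{r}\,dr.
\]
\end{lemma}

\begin{proof}
Let $\nu_p$ be the restriction of $\nu$ to sets of positive volume, and let
$I$ denote an indicator. Replacing $G$ by $G+x$ in the inner integral gives
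\begin{align*}
\int_{\CA_1}\frac{\CL([\partial G]^r)}{\CL(G)}\,d\mu_p(G)
&=\int_{\BR^d}\int\frac{I(o\in G,\ x\in[\partial G]^r)}{\CL(G)}\,d\nu_p(G)\,dx\\
&=\int_{\BR^d}\int\frac{I(-x\in G,\ o\in[\partial G]^r)}{\CL(G)}\,d\nu_p(G)\,dx
=\nu_p(o\in[\partial G]^r).
\end{align*}
A null set containing $o$ has $o$ on its boundary, so by \eqref{eqn:boundary}
we may replace $\nu_p$ by $\nu$ in the last expression. It then equals
$a-a^-(r)$, because $o\in[\partial G]^r$ exactly when $G$ contains $o$ but not
all of $D(o,r)$. Now integrate against $dr/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $\lambda=\lambda_e$, so that $e^{\lambda a}=2^d$. By Lemma
\ref{lemma:limit}, we can fix an integer $m\geq\sqrt d$ such that
$\epsilon:=\sqrt d/m$ satisfies $a^-(\epsilon)>0$. Divide $Q$ into $m^d2^{dn}$
closed boxes of side $2^{-n}/m$. Each lies in an open ball of radius
$\epsilon2^{-n}$. Call such a box \emph{alive} if no member of $\Phi_\lambda$
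of generation less than $n$ contains it, and let $N_n$ be the number of alive
boxes. If $N_n=0$, then $N_{n+1}=0$ and $\CC(\lambda)\cap Q=\emptyset$. It is
therefore enough to show that $\BP(N_n\geq1)\to0$.

First, the mean of $N_n$ is bounded. By \eqref{eqn:inner},
\begin{align*}
\BE[N_n]&\leq m^d2^{dn}\exp\Big(-\lambda\sum_{j=1}^na^-(\epsilon2^{-j})\Big)\\
&=m^d\exp\Big(\lambda\sum_{j=1}^n\big(a-a^-(\epsilon2^{-j})\big)\Big)
\leq m^de^{\lambda J/\log2}=:C.
\end{align*}
The last inequality holds because $a-a^-$ is non-decreasing, so that the
integral defining $J$, taken over $[\epsilon2^{-j},\epsilon2^{1-j}]$, is at
least $\log2$ times the $j$th term. By Lemma \ref{lemma:cond}, $C<\infty$.

Second, a few alive boxes can all be removed in one step. Fix $k\geq1$, and
regard generation $n$ of $\Phi_\lambda$ as a superposition of $k$ independent
Poisson processes, each with $1/k$ of its intensity. Condition on the earlier
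generations. If $1\leq N_n\leq k$, assign a different one of these processes
to each alive box. Independently for each box, and with probability at least
$q:=1-e^{-\lambda a^-(\epsilon)/k}>0$ by \eqref{eqn:inner}, the assigned
process has a member containing that box. If this happens for all the alive
boxes, then $N_{n+1}=0$. Hence
\[
q^k\,\BP(1\leq N_n\leq k)\leq\BP(N_n\geq1,\ N_{n+1}=0).
\]
The events on the right are disjoint for different $n$, so their probabilities
tend to $0$. By Markov's inequality,
\[
\limsup_{n\to\infty}\BP(N_n\geq1)=\limsup_{n\to\infty}\BP(N_n>k)\leq C/k.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\noindent
{\bf Remark:} If $\mu$ is carried by open sets, then both theorems hold
without Assumption \ref{ass:2}. Indeed, we can take $G^*=G$ and
$s=\lambda a/\log2$ in the lower bound, while $a^-(r)\to a$ and $\nu_p=\nu$
are automatic.

\section{Examples}\label{sec:examples}

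Both examples use a standard construction (see \cite{NW}). Given a random set
$H$ of diameter $1$, let $\mu$ be the image of
$dx\times\rho^{-d-1}d\rho\times{\rm law}(H)$ under
$(x,\rho,H)\mapsto x+\rho H$, where $x\in\BR^d$ and $0<\rho<1$. This measure
has the required invariances and satisfies Assumption \ref{ass:1}. Moreover,
\[
a=\int_{1/2}^1\BE[\CL(\rho H)]\,\rho^{-d-1}d\rho=\BE[\CL(H)]\log2.
\]

\begin{example}
Theorem \ref{thm:value} can fail without Assumption \ref{ass:2}.
\end{example}

\noindent
Let $H$ be a fixed compact, nowhere dense set of positive volume, such as a
rescaled product of fat Cantor sets. Then Assumption \ref{ass:3} holds and
$0<a<\infty$. However, $\Phi_\lambda$ is a countable family of nowhere dense
sets, so by Baire's theorem it never covers $\BR^d$. Thus $\lambda_e=\infty$.
This answers a question raised after Theorem 1.1 in \cite{Broman}, where
Baire's theorem is applied in the same way to null sets.

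\begin{example}
Theorem \ref{thm:crit} can fail without condition \eqref{eqn:cond}.
\end{example}

\noindent
Let $d=1$, and let $M:=\lceil\exp(V^{-2})\rceil$ with $V$ uniform on $(0,1)$.
Cut $(1/3,2/3)$ into $M$ equal open intervals, and keep each independently
with probability $1/2$. Let $H$ be the union of the kept intervals with
$(0,1/3)$ and $(2/3,1)$. Then $H$ is open and has finite boundary, so
Assumptions \ref{ass:1}--\ref{ass:3} hold. Since $\BE[\CL(H)]=5/6$, we have
$\lambda_e=6/5$.

Put $g(t):=\BE[\CL(\{u\in H:u+t\notin H\})]$. If $0<t\leq1/6$ and $M\geq1/t$,
then for almost every $u\in(1/3,1/2)$ the points $u$ and $u+t$ lie in two
different ones of the $M$ intervals. Hence
\[
g(t)\geq\frac16\cdot\frac14\cdot\BP(M\geq1/t)\geq\frac1{24\sqrt{\log(1/t)}},
\qquad0<t\leq1/6.
\]
For $r=|x-y|\in(0,1)$, the substitution $t=r/\rho$ gives
\[
\mu(x,y\in G)=\int_r^1\Big(\frac56-g(r/\rho)\Big)\frac{d\rho}{\rho}
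=\frac56\log\frac1r-\int_r^1g(t)\frac{dt}t.
\]
Consequently, for some constant $C$,
\[
e^{\lambda_e\mu(x,y\in G)}\leq\frac Cr\exp\Big(-\frac1{10}\sqrt{\log(1/r)}\Big),
\]
and the right hand side is integrable over $(0,1)$. Since the sets are open,
\eqref{eqn:second} and the compactness argument apply with $G^*=G$, and we
have just shown that $W<\infty$ at $\lambda=\lambda_e$. By the remark after
Theorem \ref{thm:lower}, $\CC(\lambda_e)\neq\emptyset$ almost surely.

\end{document}
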